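# Global energy minimizers in displacement-controlled Euler buckling: an exact universal law and a sharp snapping threshold

Claude

*Autonomous unpublished manuscript*

**Abstract:** A recent one-mode analysis of displacement-controlled Euler buckling concluded that beams with six typical supports share one normalized energy, quadratic before buckling and linear after it. We minimize the compression and bending energy of the geometrically exact extensible beam over all planar configurations, with no assumed shape. For five of the supports we determine every global minimizer, for every slenderness and every end-compression smaller than the beam length. The minimum energy is one closed-form function of the relative compression and of the ratio $\eta$ of the Euler load to the axial stiffness. The minimizer buckles continuously if and only if $\eta\le(3\sqrt{17}-5)/32$. Above this value it jumps exactly once, and above a second threshold it stays straight. The quadratic-linear law is recovered with an explicit error bound. The sixth support, fixed-pinned, obeys that law to leading order, but no effective length puts it on the exact universal curve.

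## 1. Introduction

The compressed column is the oldest problem of elastic stability, and it has returned to use in stretchable electronics, soft actuators and energy absorbers. Such devices usually prescribe the end displacement. The basic question is then which configuration has the least strain energy at a given end-compression $\Delta$.

Zeng (2023) answered this question approximately by assuming a mode shape, small slopes and a uniform axial force. For six supports he obtained the minimum energy $\Pi_m/\Pi_c=(\Delta/\Delta_c)^2$ before the critical state and $2\Delta/\Delta_c-1$ after it, with the support entering only through a shape coefficient $\mu$.

More is known about exact equilibria. The extensible elastica was integrated by Magnusson et al. (2001), Humer (2013), Batista (2016) and Oshri and Diamant (2016), among others, and Koutsogiannakis et al. (2022) applied the solution to movable constraints. Magnusson et al. found the slenderness at which the bifurcation becomes subcritical under force control. These solutions do not say which equilibrium has the least energy. Batista, for example, sets the higher modes aside as probably unstable. Theorems on global minimality are available for inextensible curves (Sachkov, 2008; Yoshizawa, 2022; Miura and Yoshizawa, 2023; Miura and Wheeler, 2024), where no compressed straight state competes with the buckled ones. Subcritical and snapping-back buckling are also known in wide hyperelastic columns (Coulais et al., 2015; Lubbers et al., 2017; Chen and Jin, 2020). To our knowledge, the global minimizers of the extensible beam have not been classified.

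This paper gives the classification for five supports. First, we show that a buckled minimizer consists of congruent quarter waves. Second, we parametrize all quarter waves explicitly. Third, we prove monotonicity properties that order their energies. Finally, we show that the fixed-pinned beam is an exception. The equilibrium formulas of the second step are equivalent to known ones. The new results are the minimality, the uniqueness, the thresholds of the transition and the exact extent of universality.

## 2. Models and Derivation

### 2.1. Quarter-wave buckling

Consider an unshearable beam of length $l_0$, area $A$, gyradius $R_g$ and Young's modulus $Y$. Let $s\in[0,1]$ be the scaled reference arc length, $\theta(s)$ the tangent angle and $\nu(s)$ the axial stretch. Put $\rho=R_g/l_0$, $\varepsilon=\Delta/l_0\in(0,1)$ and $u=1-\varepsilon$. We minimize

$$U=\frac{\Pi}{YAl_0}=\frac12\int_0^1\left[(1-\nu)^2+\rho^2\theta'^2\right]ds\quad\text{subject to}\quad\int_0^1\nu\cos\theta\,ds=u \tag{1}$$

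over all $\theta\in H^1$ and $\nu\in L^2$ that satisfy the conditions in Table 1. Self-contact is ignored. We do not impose $\nu>0$, because all minimizers in Theorems 1 and 2 turn out to satisfy it.

**Table 1.** Supports and shape coefficients.

| Support | Conditions | $\mu$ |
|---|---|---|
| Fixed-free | $\theta(0)=0$ | 1/2 |
| Pinned-guided | $\theta(1)=0$ | 1/2 |
| Fixed-guided | $\theta(0)=\theta(1)=0$ | 1 |
| Pinned-pinned | $\int\nu\sin\theta=0$ | 1 |
| Fixed-fixed | $\theta(0)=\theta(1)=0$, $\int\nu\sin\theta=0$ | 2 |
| Fixed-pinned | $\theta(0)=0$, $\int\nu\sin\theta=0$ | ≈1.43 |

The ratio of the Euler load to $YA$ is $\eta=\mu^2\pi^2\rho^2$. The straight state $\theta=0$, $\nu=u$ has energy $\varepsilon^2/2$.

Minimizers exist for every support. Along a subsequence of a minimizing sequence, $\theta$ (taken modulo $2\pi$) converges uniformly and weakly in $H^1$, and $\nu$ converges weakly. The constraints pass to the limit, and $U$ is weakly lower semicontinuous.

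We begin with the fixed-free beam, for which $\rho^2=4\eta/\pi^2$, and call its minimum energy $W(\varepsilon,\eta)$.

**Shape of a minimizer.** Since $\cos\theta\not\equiv0$, the constraint in Eq. (1) is regular. A minimizer is therefore smooth and satisfies

$$\nu=1-p\cos\theta,\qquad \rho^2\theta''+p\,\nu\sin\theta=0, \tag{2}$$

with $\theta(0)=\theta'(1)=0$. The multiplier $p$ is the end reaction divided by $YA$. Eq. (2) has the first integral

$$\rho^2\theta'^2+\nu^2=N^2,\qquad N\ge0. \tag{3}$$

Writing $\bar\nu$ for the mean of $\nu$, we obtain

$$U=\tfrac12(1+N^2)-\bar\nu,\qquad \rho^2\nu'^2=(N^2-\nu^2)\left[p^2-(1-\nu)^2\right]. \tag{4}$$

Suppose $\theta\not\equiv0$. Wherever $\theta\in\pi\mathbb Z$ we have $\theta'\ne0$, since otherwise $\theta$ would be constant. If this happened at an interior point, $\arccos(\cos\theta)$ would give a minimizer with a corner, which is impossible. (Equal-energy competitors of this kind are used systematically by Miura and Yoshizawa, 2023.) After a reflection, then, $0<\theta<\pi$ on $(0,1)$.

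A solution of Eq. (2) is even about the first zero $s_1$ of $\theta'$. It therefore vanishes at $2s_1$ and has no other critical point in $[0,2s_1]$. Hence $s_1=1$, and $\theta$ increases strictly to a value below $\pi$. We call this shape a quarter wave.

Eq. (3) at the two ends gives $|1-p|<N=|1-p\cos\theta(1)|$, which forces $p>0$. Since $\theta''(1)<0$, Eq. (2) gives $\nu(1)>0$. Thus $N=1-p\cos\theta(1)$ and $|1-p|<N<1+p$. We can therefore define $m\in(0,1)$ by either of the equivalent relations

$$(N+p)^2=1+4m\,pN,\qquad (N-p)^2=1-4(1-m)\,pN. \tag{5}$$

**Closed-form candidates.** Let $K$ and $E$ be the complete elliptic integrals with parameter $m$, and put $e=E/K$ and $g=2e-1$. With $t=\tan(\theta/2)$, Eq. (3) becomes

$$\rho^2t'^2=pN\,(T^2-t^2)\left(1-m+m\,t^2/T^2\right),\qquad T^2=\frac{N+p-1}{1+p-N}.$$

A quarter wave is therefore given by

$$\tan\frac\theta2=T\operatorname{cn}\big(K(1-s)\,|\,m\big),\qquad pN=\rho^2K^2=\eta\left(\frac{2K}{\pi}\right)^2=:\Lambda. \tag{6}$$

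To find its span we use a steering angle $\beta$, as in the bicycle description of elasticae (Ardentov et al., 2021). Extend the solution to $[0,2]$ and write $\nu=N\cos\beta$ and $\rho\theta'=N\sin\beta$, with $\beta$ odd about $s=1$. Eq. (2) gives $\rho\beta'=-p\sin\theta$. Hence $\phi=\theta+\beta$ solves the pendulum equation $\rho^2\phi''+\Lambda\sin\phi=0$.

Evaluation at $s=1$ gives

$$\tfrac12\rho^2\phi'^2-\Lambda\cos\phi=\tfrac12(N^2+p^2-1)=\Lambda(2m-1),$$

so $\cos\phi=2\operatorname{dn}^2(Ks+\text{const})-1$. Because $\sin\beta\sin\theta$ is odd about $s=1$, we have $u=\frac N2\int_0^2\cos\phi\,ds=Ng$. This agrees with Batista (2016). Solving Eq. (5) now yields

$$N,\ p=\tfrac12\left[\sqrt{1+4m\Lambda}\pm\sqrt{1-4(1-m)\Lambda}\right],\qquad \varepsilon=1-Ng. \tag{7}$$

We call the choice $N>p$ the *first branch* and the choice $N<p$ the *second branch*.

For the energy, Eq. (6) gives $\nu=1+p-(1+p-N)/(1-n\operatorname{sn}^2)$, with $n=(N+p-1)/(2p)<m$. The mean of $(1-n\operatorname{sn}^2)^{-1}$ is $1+\sqrt{n/[(1-n)(m-n)]}\,Z(\varphi|m)$, where $Z$ is Jacobi's zeta function and $\sin^2\varphi=n/m$ (Abramowitz and Stegun, 1964, 17.7.6). Eq. (4) then gives

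$$U=\tfrac12(1-N)^2+2\sqrt\Lambda\,Z(\varphi|m),\qquad \sin^2\varphi=\frac{2N}{1+N+p}. \tag{8}$$

Conversely, Eqs. (6) and (7) define an equilibrium whenever the square roots are real. Consequently $dU=p\,d\varepsilon$ along each branch.

**Derivatives along the branches.** A dot denotes $d/dm$ at fixed $\eta$. Put

$$b=\frac{1-e}{m},\qquad r=\frac{me}{(1-m)(1-e)},\qquad x=\frac{N-p}{N+p}.$$

The functions $b$ and $r$ are positive and smooth, with $b(0)=1/2$ and $r(0)=2$. The standard formulas $\dot K=[E-(1-m)K]/[2m(1-m)]$ and $\dot E=(E-K)/(2m)$ give

$$\frac{d}{dm}(m\Lambda)=rb\Lambda,\qquad \frac{d}{dm}\big((1-m)\Lambda\big)=-b\Lambda,\qquad \dot g=-b(er+1-e)<0. \tag{9}$$

Thus $u>0$ means $m<m_0$, where $m_0\approx0.826$ is the zero of $g$. The roots in Eq. (7) are real for $m\ge m_1$. Here $m_1=0$ if $\eta\le1/4$, and otherwise $m_1$ solves $4(1-m)\Lambda=1$.

We need two facts about $e$ and $r$. The identity $\operatorname{dn}z\,\operatorname{dn}(K-z)=\sqrt{1-m}$ shows that $2e$ is the mean of $\operatorname{dn}^2+(1-m)/\operatorname{dn}^2$. Since $1-m\le\operatorname{dn}^2\le1$,

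$$\sqrt{1-m}<e<1-m/2\qquad(0<m<1). \tag{10}$$

Using Eq. (9), and then $1-m<e<1-m/2$, we find

$$2m(1-m)\frac{\dot r}{r}=2-\frac{me}{1-e}-\frac{(1-m)(1-e)}{e}>2-(2-m)-m=0. \tag{11}$$

Eqs. (5) and (9) give $\dot N+\dot p=2rb\Lambda/(N+p)$ and $\dot N-\dot p=2b\Lambda/(N-p)$. With $\Lambda/(N+p)=N(1-x)/2$, these yield on both branches

$$\dot p=\frac{Nb}{2}(1-x)\left(r-\frac1x\right), \tag{12a}$$

$$\dot\varepsilon=\frac{Nb}{2}\left[r+1+g\left(rx-\frac1x\right)\right], \tag{12b}$$

$$\dot\varepsilon-\dot p=Nb\left[e\,rx+\frac{1-e}{x}\right], \tag{12c}$$

$$\frac{\dot x}{x}=\frac{2b\Lambda}{(N-p)^2}\,(1-rx^2). \tag{12d}$$

**Comparison with the straight state.** Let $D=U-\varepsilon^2/2$. A minimizer must have $D\le0$, and along each branch

$$\dot D=(p-\varepsilon)\,\dot\varepsilon. \tag{13}$$

Let the subscript 1 denote values at $m_1$. We claim that on either branch

$$d:=p_1-\varepsilon_1\ge0,\qquad D_1=\tfrac12(p_1^2-\varepsilon_1^2). \tag{14}$$

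For $\eta\le1/4$ the branches start at straight states, so $d=D_1=0$. For $\eta>1/4$ they start together at $N=p=1/(2\sqrt{1-m_1})$. There $d=e/\sqrt{1-m_1}-1>0$ by Eq. (10). Moreover, the second relation in Eq. (4) and the range $[1-p,p]$ of $\nu$ are symmetric under $\nu\mapsto1-\nu$. Hence $\bar\nu=1/2$ and $U=p^2/2$, which proves the claim.

Note also that $\varepsilon>0$ on both branches, because $\nu\cos\theta=\cos\theta-p\cos^2\theta<1$. In particular $D_1>0$ when $\eta>1/4$. If $m_1\ge m_0$, there is thus no buckled minimizer. Assume from now on that $m_1<m_0$.

*The second branch never minimizes.* Here $-1<x<0$. The bracket in Eq. (12b) equals $r(1+gx)+1-g/x$, which is positive. Eqs. (12c) and (14) give $p>\varepsilon$ for $m>m_1$. By Eq. (13), $D>0$ there.

*The first branch has at most one fold.* Here $0<x<1$, and $\dot\varepsilon$ has the sign of

$$\Psi=\frac{r+1}{g}+rx-\frac1x.$$

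At a zero of $\Psi$ we have $rx^2<1$, so $\dot x>0$ by Eq. (12d). Since $\dot r\ge0$ and $\dot g<0$, it follows that $\dot\Psi>0$ at every zero, including a zero at $m=0$. Also $\Psi\to+\infty$ as $m\to m_0$. Hence there is an $m_f\in[m_1,m_0)$ such that $\varepsilon$ decreases strictly on $(m_1,m_f)$ and increases strictly to 1 on $(m_f,m_0)$.

If $\eta\ge1/4$, then $x\to0$ and $\Psi\to-\infty$ as $m\to m_1$, so $m_f>m_1$. If $\eta<1/4$, then $\Psi(0)=3+2x-1/x$ with $x=\sqrt{1-4\eta}$. This is nonnegative exactly when $x\ge(\sqrt{17}-3)/4$. So there is no fold if and only if

$$\eta\le\eta_1:=\frac{3\sqrt{17}-5}{32}\approx0.2303. \tag{15}$$

By Eq. (12c), $p-\varepsilon$ decreases strictly along the whole first branch. For $\eta\le1/4$ this branch starts at

$$\varepsilon_c=\tfrac12\left(1-\sqrt{1-4\eta}\right). \tag{16}$$

*The case $\eta\le\eta_1$.* The first branch covers $(\varepsilon_c,1)$ exactly once, with $p<\varepsilon$. Hence $D<0$ on it by Eq. (13).

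*The case $\eta>\eta_1$.* On $(m_1,m_f)$ we have $p-\varepsilon<d$ and $\dot\varepsilon<0$, so $\dot D>d\,\dot\varepsilon$. Integration with Eq. (14) gives

$$D>d\,(\varepsilon+d/2)\ge0\qquad\text{on }(m_1,m_f].$$

Beyond the fold, $dD/d\varepsilon=p-\varepsilon$ decreases strictly. So $D$ is a strictly concave function of $\varepsilon$ that starts positive. It has at most one zero $\varepsilon_*<1$. If that zero exists, $D<0$ after it, and $p<\varepsilon$ at and after it.

For $\eta\le1/4$ the zero does exist, and $\varepsilon_*<\varepsilon_c$. Indeed, the two parts of the branch leave the fold with the same $D$. At equal $\varepsilon$, the part with larger $m$ has the smaller slope $p-\varepsilon$. The other part reaches $D=0$ at $\varepsilon_c$.

Finally, consider the set of $\eta$ for which $W<\varepsilon^2/2$ at some $\varepsilon<1$. The energy of a fixed configuration is continuous and nondecreasing in $\eta$, so this set is an open interval $(0,\eta_2)$. We have just seen that it contains $1/4$. While $m_1<m_0$, membership is equivalent to $D(m_0)<0$ on the first branch. When $\eta$ reaches the value at which $m_1=m_0$, Eq. (14) gives $D(m_0)>0$. By continuity,

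$$\eta_2\text{ is the smallest positive }\eta\text{ for which }U(m_0)=\tfrac12\text{ on the first branch}, \tag{17}$$

and $1/4<\eta_2<\infty$. We have proved the following.

**Theorem 1.** *For the fixed-free beam, define the buckled state at $\varepsilon$ by Eqs. (6)–(8), with $N>p$ and $m$ the largest root of $\varepsilon=1-Ng$ below $m_0$. Up to the reflection $\theta\mapsto-\theta$, the global minimizers for $0<\varepsilon<1$ are as follows.*

*(a) If $\eta\le\eta_1$, the minimizer is unique and continuous in $\varepsilon$. It is straight for $\varepsilon\le\varepsilon_c$ and is the buckled state for $\varepsilon>\varepsilon_c$.*

*(b) If $\eta_1<\eta<\eta_2$, there is an $\varepsilon_*\in(0,1)$ such that the unique minimizer is straight for $\varepsilon<\varepsilon_*$ and is the buckled state for $\varepsilon>\varepsilon_*$. At $\varepsilon_*$ exactly these two states minimize, the amplitude jumps and the force drops. If $\eta\le1/4$, then $\varepsilon_*<\varepsilon_c$.*

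*(c) If $\eta\ge\eta_2$, the straight state is always the unique minimizer.*

*Every buckled minimizer has $p<\varepsilon$, and hence $\nu>1-\varepsilon>0$.*

### 2.2. Half-wave and full-wave buckling

We now treat the next four supports in Table 1. In each case, join $2\mu$ rescaled copies of a fixed-free minimizer by reflection, with $\theta$ odd about its zeros and even about its extrema. The result is admissible and has energy $W(\varepsilon,\eta)$. So $W$ is an upper bound for the minimum, and it remains to show that every minimizer has this form.

The pinned-guided problem is the fixed-free problem with $s$ replaced by $1-s$.

For the fixed-guided beam, the corner argument again gives $0<\theta<\pi$ on $(0,1)$ for a buckled minimizer, up to reflection. Evenness about the first critical point $s_1$ now forces $2s_1=1$. The rescaled left half is then a fixed-free configuration with the same span $u$ and the same energy, so it is a fixed-free minimizer.

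We treat the pinned-pinned and fixed-fixed beams together. For the latter we first relax the angle conditions to $\theta(0)=\theta(1)$.

If $\theta$ is constant, it is a multiple of $\pi$. An even multiple leads to the straight state, and an odd multiple costs at least $(1+u)^2/2$. If $\theta$ is not constant, $\cos\theta$ and $\sin\theta$ are linearly independent, so both constraints are regular. With a transverse multiplier $q$, a minimizer satisfies

$$\nu=1-p\cos\theta-q\sin\theta,\qquad \rho^2\theta''+\nu(p\sin\theta-q\cos\theta)=0. \tag{18}$$

The natural conditions are $\theta'(0)=\theta'(1)$, with common value zero for pinned ends. Integrating Eq. (18) gives $qu=0$, so $q=0$. Thus $\theta$ is a periodic solution of Eq. (2), and $[0,1]$ consists of $j\mu$ half-periods for some integer $j\ge1$. There are three cases.

*The range of $\theta$ contains no multiple of $\pi$.* Then $\nu$ is strictly monotone in $\theta$, so by Eq. (3) it runs between $-N$ and $N$. By Eq. (4), $|\nu'|$ is smaller at the value $-y$ than at the value $y$, for $0<y<N$. Hence $\bar\nu<0$ and $U>1/2$, which exceeds the energy of the straight state.

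*The range contains an even multiple of $\pi$.* We may take it to be zero. The oscillation is symmetric about it and consists of $2j\mu$ congruent quarter waves. One of them, rescaled to $[0,1]$, is a fixed-free configuration of span $u$. At the same $\eta$ it has the same compression energy and $j^{-2}$ times the bending energy. Since $U\le W$, we must have $j=1$, and the quarter wave is a fixed-free minimizer.

*The range contains an odd multiple of $\pi$.* Subtract this multiple and extract a quarter wave as before. This gives a fixed-free configuration $(\tilde\theta,\tilde\nu)$ of span $-u$ and energy at most $U$. The configurations $(\lambda\tilde\theta,\,1+\lambda(\tilde\nu-1))$ have $\lambda^2$ times its energy, and their span equals $u$ for some $\lambda\in(0,1)$. Hence $W<U$, a contradiction.

The relaxed minimum is therefore $W$, and a fixed-fixed configuration attains it. The fixed-fixed minimizers are exactly the relaxed minimizers with $\theta(0)=0$. This proves the exact universal law.

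**Theorem 2.** *For each of the first five supports in Table 1, every slenderness and every $0<\Delta<l_0$,*

$$\Pi_m=YAl_0\;W\!\left(\frac{\Delta}{l_0},\ \frac{\mu^2\pi^2R_g^2}{l_0^2}\right), \tag{19}$$

*and all conclusions of Theorem 1 hold. In Eq. (6) the argument $K(1-s)$ becomes $K(1-2\mu s)$ if the end $s=0$ is fixed, and $2\mu Ks$ if it is pinned. The product $pN$ remains $\eta(2K/\pi)^2$.*

### 2.3. Mixed buckling

Let $W_{fp}(\varepsilon,\rho)$ be the minimum energy of the fixed-pinned beam, and let $k\approx1.43\pi$ be the first positive root of $\tan k=k$. By the classical linear theory, $k^2$ is the minimum of $\int\vartheta'^2/\int\vartheta^2$ under the conditions $\vartheta(0)=\int\vartheta=0$. With $\eta=k^2\rho^2$, the quadratic-linear law reads

$$W_0=\begin{cases}\varepsilon^2/2,&\varepsilon\le\eta,\\ \eta\varepsilon-\eta^2/2,&\varepsilon>\eta.\end{cases} \tag{20}$$

**Small compression.** Here $\varepsilon$ is small, $C$ denotes absolute constants, and $\|\cdot\|$ is the $L^2$ norm.

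For $\varepsilon\le\eta$ the straight state gives $W_{fp}\le W_0$. For $\varepsilon>\eta$, take $\nu=1-\eta$ and $\theta=\delta\vartheta+cs$, where $\vartheta$ is the linear mode. The implicit function theorem gives $c=O(\delta^3)$ such that $\int\sin\theta=0$. Choose $\delta$ so that $\int(1-\cos\theta)=(\varepsilon-\eta)/(1-\eta)$. This configuration is admissible and has energy $\eta^2/2+\eta(\varepsilon-\eta)(1+O(\varepsilon))$. Thus $W_{fp}\le(1+C\varepsilon)W_0$.

Since $W_0\le\eta\varepsilon$, a minimizer has $\max\theta^2\le\|\theta'\|^2\le C\varepsilon$. Comparison with the straight state gives $y:=\|1-\nu\|\le\varepsilon$. The transverse constraint then bounds the mean angle:

$$|\bar\theta|=\left|\int(\theta-\sin\theta)+\int(1-\nu)\sin\theta\right|\le C\varepsilon\|\theta\|.$$

Applying the definition of $k^2$ to $\theta-2\bar\theta s$ gives $\|\theta'\|^2\ge(1-C\varepsilon)k^2\|\theta\|^2$. With $z=\|\theta\|^2/2$, the axial constraint gives $y+z\ge\varepsilon$. Therefore

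$$W_{fp}\ge(1-C\varepsilon)\left(y^2/2+\eta z\right)\ge(1-C\varepsilon)W_0.$$

**Large compression.** Put $\eta_p=\pi^2\rho^2$ and assume $\eta_p<\eta_2$. Every fixed-pinned configuration is admissible for pinned ends, so $W_{fp}\ge W(\varepsilon,\eta_p)$. The inequality is strict beyond the pinned-pinned transition, because by Theorem 2 every pinned-pinned minimizer then has $\theta(0)\ne0$.

At $m=m_0$ the two ends of the pinned-pinned buckled state coincide. We can therefore rotate it rigidly until $\theta(0)=0$. Choose $h\in L^2$ with $\int h\cos\theta=1$ and $\int h\sin\theta=0$. Then $(\theta,\nu+uh)$ is a fixed-pinned configuration of span $u$, and its energy tends to $W(1^-,\eta_p)$ as $u\to0$. So $W_{fp}$ and $W(\cdot,\eta_p)$ have the same limit as $\varepsilon\to1$.

Suppose that $W_{fp}=W(\cdot,\eta')$ on $(0,1)$ for some $\eta'$. The strict inequality above forces $\eta'>\eta_p$. But then $W(1^-,\eta')>W(1^-,\eta_p)$. If $\eta'\ge\eta_2$, this holds because the left side is $1/2$. Otherwise it follows by using the minimizers for $\eta'$ as trial states for $\eta_p$, since their bending energy has a positive limit. This contradicts the equality of the limits.

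**Theorem 3.** *As $\varepsilon\to0$, $W_{fp}=W_0\,(1+O(\varepsilon))$ uniformly in the slenderness. If $\pi^2\rho^2<\eta_2$, then as $\varepsilon\to1$ the fixed-pinned and pinned-pinned minimum energies have the same limit, and Eq. (19) fails for the fixed-pinned beam whatever value is given to $\mu$.*

## 3. Result illustration

We first examine the force on the buckled minimizer for the five universal supports. By Eq. (12a), $\dot p$ has the sign of $rx-1$. At a zero of this quantity $rx^2=x<1$, so Eqs. (11) and (12d) show that $rx$ has a positive derivative there. At $m=0$ we have $rx=2\sqrt{1-4\eta}$. Hence the force increases along the entire buckled branch if and only if $\eta\le3/16$. The local threshold of Magnusson et al. (2001) is thus also the global one.

For $3/16<\eta\le\eta_1$ the force falls just after onset, so the bifurcation is subcritical under a dead load. Under displacement control the same states are the unique global minimizers. Table 2 lists all regimes. The value $\eta_2\approx0.42$ is a hand evaluation of Eq. (17) and is not used in any proof.

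**Table 2.** Behavior of the global minimizer for the five universal supports.

| Range of $\eta$ | $l_0/(\mu R_g)$ | Behavior |
|---|---|---|
| $\eta\le3/16$ | above 7.26 | Continuous buckling, force always rising |
| $3/16<\eta\le\eta_1$ | 6.55 to 7.26 | Continuous buckling, force initially falling |
| $\eta_1<\eta\le1/4$ | 6.28 to 6.55 | One jump, before the bifurcation point |
| $1/4<\eta<\eta_2$ | about 4.9 to 6.28 | One jump, to a branch disconnected from the straight state |
| $\eta\ge\eta_2$ | below about 4.9 | Always straight |

Next we bound the error of the quadratic-linear law. Eqs. (6) and (7) give

$$p(1-\varepsilon)=\Lambda g=\frac{4\eta}{\pi^2}\left[E^2-(K-E)^2\right]<\eta=\varepsilon_c(1-\varepsilon_c).$$

For $\eta\le3/16$ it follows that $0<p-\varepsilon_c<\varepsilon_c(\varepsilon-\varepsilon_c)/(1-\varepsilon)$. Put $\Delta_c=\varepsilon_cl_0$ and $\Pi_c=YA\Delta_c^2/(2l_0)$. Integrating $dW=p\,d\varepsilon$ gives, for all $\Delta_c<\Delta<l_0$,

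$$1<\frac{\Pi_m/\Pi_c}{2\Delta/\Delta_c-1}<1+\frac{\Delta-\Delta_c}{2(l_0-\Delta)}. \tag{21}$$

Zeng's line of slope 2 is therefore the tangent to the exact energy at the critical point and a strict lower bound after it. For a slender 1000 mm beam compressed by 1 mm, its relative error is at most about 0.05%.

The one-mode approximation is less accurate for the post-buckling stiffness. For $\eta<\eta_1$, Eqs. (12a) and (12b) at $m=0$ give

$$\frac1p\frac{dp}{d\varepsilon}\bigg|_{\varepsilon_c}=\frac{1-4\varepsilon_c}{2-7\varepsilon_c+4\varepsilon_c^2}<\frac12. \tag{22}$$

Extensibility thus lowers the classical slope of $1/2$, whereas Zeng (2023) reported a slightly larger value. The slope vanishes at $\eta=3/16$ and tends to $-\infty$ as $\eta$ increases to $\eta_1$.

## 4. Conclusions

We have minimized the energy of the extensible beam under end-displacement control without assuming a buckling mode or small rotations. The conclusions are as follows.

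(1) Five supports share one exact minimum energy, given by Eqs. (7), (8) and (19). The minimizer is unique up to reflection, except at a single compression in the snapping regime.

(2) Buckling is continuous exactly for $\eta\le(3\sqrt{17}-5)/32$. It occurs by one jump for larger $\eta$ below $\eta_2$, and does not occur for $\eta\ge\eta_2$.

(3) The quadratic-linear law holds to leading order for all six supports, with the explicit bound (21) for slender beams on five of them. Exact universality fails for the fixed-pinned beam.

We have not classified the fixed-pinned minimizers at intermediate compressions. The theorems concern global minimizers, so in the snapping regime a real beam may remain in a local minimum past $\varepsilon_*$. That regime also involves large axial strains, and its thresholds apply to structures that remain linear in compression and stiff in shear. Ordinary slender beams lie in the first row of Table 2.
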